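\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

\title{Convexity and the uniqueness of pressureless flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Kim recently proved that the pressureless Euler equations on the line have at most one weak solution which obeys the entropy condition and whose kinetic energy does not exceed its initial value. We give a short proof of their theorem, and we do so without their assumption that the initial mass has a finite second moment. The two conservation laws make the solution the Hessian of a convex function of space and time. Given this, the entropy condition reduces to a differential inequality for one real function of time, and uniqueness follows in a few lines.
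\end{abstract}

\section{Introduction}
A gas without pressure on the real line, with mass distribution $\rho$ and velocity $v$, conserves mass and momentum according to
\begin{equation}\label{PE}
\begin{cases}
\partial_t\rho+\partial_x(\rho v)=0\\
\partial_t(\rho v)+\partial_x(\rho v^2)=0
\end{cases}
\qquad\text{in }\R\times(0,\infty).
\end{equation}
These are the pressureless Euler equations. The motion they are meant to describe is that of particles which travel freely until they meet and then stick together, a model that goes back to Zel'dovich \cite{Z}. However, the equations alone also allow particles to bounce or to split, and further conditions are needed to single out one solution.

\medskip
{\bf Initial value problem}. Let $\calP(\R)$ denote the Borel probability measures on $\R$. A curve in $\calP(\R)$ is {\it narrowly continuous} if its integral against each bounded continuous function is continuous. We use the same notion of solution as \cite{HK}.

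\begin{defn}
Let $\rho_0\in\calP(\R)$ and $v_0\in L^2(\rho_0)$. A {\it weak solution pair} of \eqref{PE} with initial conditions $\rho_0,v_0$ consists of a narrowly continuous curve $(\rho_t)_{t\ge0}$ in $\calP(\R)$ starting at $\rho_0$ and a Borel function $v:\R\times(0,\infty)\to\R$ such that $\int_0^T\int_\R v^2d\rho_tdt<\infty$ for all $T>0$ and
\begin{align}
\int_0^\infty\!\!\int_\R(\partial_t\phi+v\partial_x\phi)\,d\rho_tdt+\int_\R\phi(\cdot,0)\,d\rho_0&=0,\label{mass}\\
\int_0^\infty\!\!\int_\R v(\partial_t\phi+v\partial_x\phi)\,d\rho_tdt+\int_\R\phi(\cdot,0)v_0\,d\rho_0&=0\label{momentum}
\end{align}
for all $\phi\in C^1_c(\R\times[0,\infty))$.
\end{defn}

Existence results are due to E, Rykov, and Sinai \cite{ERS} and to Brenier and Grenier \cite{BG}. Natile and Savar\'e \cite{NS} constructed solutions whenever $\rho_0$ has a finite second moment and $v_0\in L^2(\rho_0)$.

\medskip
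{\bf Two conditions}. The solutions in \cite{NS} satisfy, for almost every $t>0$, the {\it entropy condition}
\begin{equation}\label{entropy}
(v(x,t)-v(y,t))(x-y)\le\frac1t(x-y)^2\quad\text{for $\rho_t\otimes\rho_t$ almost every $(x,y)$}
\end{equation}
and the {\it initial kinetic energy bound}
\begin{equation}\label{energy}
\int_\R v(x,t)^2d\rho_t(x)\le\int_\R v_0^2\,d\rho_0.
\end{equation}
Huang and Wang \cite{HW} showed that conditions of this type determine the solution when the velocity is bounded. Hynd and Kim \cite{HK} proved that \eqref{entropy} and \eqref{energy} do so for any $v_0\in L^2(\rho_0)$, provided $\int_\R x^2d\rho_0<\infty$.

\medskip
{\bf Main result}. We will prove the theorem of Hynd and Kim with the moment assumption removed.

\medskip
\noindent{\bf Uniqueness Theorem}. {\it Let $\rho_0\in\calP(\R)$ and $v_0\in L^2(\rho_0)$. Suppose $\rho,v$ and $\overline\rho,\overline v$ are weak solution pairs of \eqref{PE} with initial conditions $\rho_0,v_0$, and that both satisfy \eqref{entropy} and \eqref{energy} for almost every $t>0$. Then $\rho_t=\overline\rho_t$ for every $t\ge0$, and $v(\cdot,t)=\overline v(\cdot,t)$ holds $\rho_t$ almost everywhere for almost every $t>0$.}

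\medskip
Here is the argument in outline. Let $X(t):(0,1)\to\R$ be the quantile function of $\rho_t$, put $V(t)=v(X(t),t)$ and $V_0=V(0)$, and write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(0,1)$. The equations \eqref{PE} say that
$$
\begin{pmatrix}\rho&-\rho v\\-\rho v&\rho v^2\end{pmatrix}
$$
is a Hessian. This matrix is nonnegative, so its potential is convex. From the tangent planes of the potential we read off that $\dot X=V$ and that the momentum of the leftmost portion of the gas of any fixed mass cannot increase. Together with \eqref{momentum}, this gives
\begin{equation}\label{outline}
\ip{X(t)-Z}{V(t)-V_0}\le p(t):=\int_0^t\ip{V(s)}{V(s)-V_0}\,ds
\end{equation}
for nondecreasing $Z$. Now the entropy condition says that $Z=X(t)-tV(t)$ is nondecreasing, and with this choice \eqref{outline} reads $tp'\le p$. The energy bound gives $p(t)=o(t)$ as $t\to0^+$, so $p\le0$. Choosing $Z$ to be the quantile function of a second solution then shows that the two cannot move apart.

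\medskip
{\bf Our contribution}. The proof in \cite{HK} lifts a solution to a measure on paths, shows that this measure comes from a flow map whose particles never separate, and builds Lipschitz maps carrying earlier positions to later ones. These maps are used to identify the velocity as a conditional expectation of $v_0$, and a monotonicity inequality for conditional expectations completes the argument. Two later proofs treat bounded velocities and also begin by recovering the sticky structure of the flow. Cao, Huang, and Tang \cite{CHT}, who allow a nonlinear velocity law, find a common transport map for mass and momentum and then compare the clusters of two flows. De la cruz, Mondal, and Neves \cite{DMN} use forward uniqueness of characteristics and pass to the initial time in a variational formula. Like \cite{HW}, they allow infinite total mass, which we do not.

Our proof needs no path measures, transport maps between times, or conditional expectations, and it never shows that particles stick. The entropy condition is used once, to select a test function in \eqref{outline}. Beyond that we rely only on textbook facts about convex functions, distributions, and quantiles.

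Several ingredients have earlier sources. The inequality \eqref{outline} with right side $0$ is the differential inclusion on the cone of nondecreasing functions by which Natile and Savar\'e characterize their solutions \cite[Theorem 2.6]{NS}; see also \cite{B,CG}. Our last step is the usual uniqueness argument for such an inclusion. That a nonnegative, symmetric, divergence-free tensor in two variables has a convex potential is classical (see Serre \cite{S}), and related potentials appear in the solution formulas of \cite{ERS,BG,HW}. The identity $\dot X=V$ is known for absolutely continuous curves in the Wasserstein space \cite{GNT}; here it is a by-product of convexity. The approximation of $v_0$ in Lemma \ref{initial} follows the proof of \cite[Lemma 3.1]{HK}. What we add is the direct passage from an arbitrary weak solution to the inclusion, by way of \eqref{outline} and $tp'\le p$.

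\medskip
Section \ref{sec:prelim} sets up notation and records some elementary facts. The convex potential is constructed in Section \ref{sec:potential} and applied to the quantile function in Section \ref{sec:lagrangian}. The entropy condition enters in Section \ref{sec:uniqueness}, where the theorem is proved.

\section{Preliminaries}\label{sec:prelim}
From now on, $\rho,v$ is a weak solution pair with initial conditions $\rho_0,v_0$ which satisfies \eqref{energy} for almost every $t$. We take $v_0$ to be Borel and set $v(\cdot,0)=v_0$. The norm of $L^2(0,1)$ is $\|\cdot\|$, and $C^1_b(\R)$ is the space of $C^1$ functions which are bounded along with their derivative.

\subsection{Test functions}\label{sec:test}
The identities \eqref{mass} and \eqref{momentum} remain true for any bounded $C^1$ function $\phi$ that has a bounded gradient and vanishes for large $t$. To see this, apply them to $\chi(x/R)\phi(x,t)$, where $\chi\in C^1_c(\R)$ equals $1$ near $0$, and let $R\to\infty$; the space-time integrands are dominated by a multiple of $1+v^2$. In particular, we may take $\phi=g(x)\theta(t)$ in \eqref{momentum} with $g\in C^1_b(\R)$ and arbitrary $\theta\in C^1_c([0,\infty))$. It follows that
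\begin{equation}\label{gmomentum}
\int_\R g\,v(\cdot,t)\,d\rho_t=\int_\R g\,v_0\,d\rho_0+\int_0^t\!\!\int_\R g'v^2\,d\rho_sds
\end{equation}
for almost every $t>0$. The exceptional times may depend on $g$.

\subsection{Quantiles}\label{sec:quantiles}
For $x\in\R$, $m\in(0,1)$, and $t\ge0$, define
$$
M(x,t)=\rho_t((-\infty,x]),\qquad X(m,t)=\min\{x:M(x,t)\ge m\},\qquad V(m,t)=v(X(m,t),t).
$$
We abbreviate $X(t)=X(\cdot,t)$, $V(t)=V(\cdot,t)$, $X_0=X(0)$, and $V_0=V(0)$. Since $X(m,t)\le x$ exactly when $m\le M(x,t)$, the nondecreasing function $X(t)$ pushes Lebesgue measure on $(0,1)$ forward to $\rho_t$. Thus \eqref{energy} reads
$$
\|V(t)\|\le\|V_0\|.
$$
Narrow continuity makes $M$ upper semicontinuous, so $X$ and $V$ are Borel. It also implies that $X(m,s)\to X(m,t)$ as $s\to t$ at every continuity point $m$ of $X(t)$ \cite[Lemma 21.2]{vdV}, and hence for almost every $m$.

Whenever $V(t)\in L^2(0,1)$, we measure the momentum to the left of a mass level or of a point by
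$$
A(m,t)=\int_0^mV(n,t)\,dn\quad(0\le m\le1),\qquad Q(x,t)=\int_{(-\infty,x]}v(\cdot,t)\,d\rho_t=A(M(x,t),t).
$$
If $x=X(m,t)$, then
\begin{equation}\label{affine}
m\in[M(x-,t),M(x,t)]\quad\text{and}\quad A(\cdot,t)\text{ is affine on this interval},
\end{equation}
because $X(t)=x$, and so $V(t)=v(x,t)$, in its interior.

\subsection{Nondecreasing functions}
We call a measurable $Z:(0,1)\to\R$ {\it nondecreasing} if $(Z(m)-Z(n))(m-n)\ge0$ for almost every $(m,n)$. The following is part of the standard description of the polar cone of these functions, as in \cite{NS}.

\begin{lem}\label{cone}
Suppose $W\in L^2(0,1)$ satisfies $\int_0^1W=0$ and $\int_0^mW\le0$ for all $m\in(0,1)$. Then $\ip{Z}{W}\ge0$ for every bounded nondecreasing $Z$.
\end{lem}
\begin{proof}
The claim holds for constants and for the indicator of each interval $(m,1)$, hence for nondecreasing step functions. The averages of $Z$ over the dyadic intervals of length $2^{-j}$ form such step functions, and they converge to $Z$ in $L^2(0,1)$.
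\end{proof}

\section{Convex potential}\label{sec:potential}
Let $U=\R\times(0,\infty)$, and regard $\rho$ as the measure $d\rho_tdt$ on $U$.

\begin{lem}\label{potential}
There is a convex Lipschitz function $\Phi:U\to\R$ with $\nabla\Phi=(M,-Q)$ almost everywhere.
\end{lem}
\begin{proof}
Given $\zeta\in C^\infty_c(U)$, use $\phi(x,t)=\int_x^\infty\zeta(y,t)\,dy$ in \eqref{mass} and \eqref{momentum}, as Section \ref{sec:test} permits. By Fubini's theorem,
$$
\int_UM\,\partial_t\zeta\,dxdt=\int_U\zeta v\,d\rho\qquad\text{and}\qquad\int_UQ\,\partial_t\zeta\,dxdt=\int_U\zeta v^2\,d\rho.
$$
These identities and the definitions of $M$ and $Q$ give, in the sense of distributions,
$$
\partial_xM=\rho,\qquad\partial_tM=-v\rho=-\partial_xQ,\qquad\partial_tQ=-v^2\rho.
$$
So the field $(M,-Q)$ is curl free on the half plane $U$. It is also bounded, as $|Q|\le\|V_0\|$ almost everywhere, and is therefore the gradient of a Lipschitz function $\Phi$. For $a,b\in\R$,
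$$
(a\partial_x+b\partial_t)^2\Phi=(a-bv)^2\rho\ge0.
$$
Hence the mollifications of $\Phi$ are convex, and so is their limit $\Phi$.
\end{proof}

Recall that the subdifferential $\partial\Phi$ of a convex function has convex values and a closed graph, and that it contains the gradient wherever the latter exists. By Fubini's theorem, there is a set $\calT\subset(0,\infty)$ of full measure such that each $t\in\calT$ satisfies $\|V(t)\|\le\|V_0\|$ and
\begin{equation}\label{aex}
\big(M(y,t),-A(M(y,t),t)\big)\in\partial\Phi(y,t)\quad\text{for almost every }y\in\R.
\end{equation}

\begin{lem}\label{subgradient}
For all $t\in\calT$ and $m\in(0,1)$,
$$
(m,-A(m,t))\in\partial\Phi(X(m,t),t).
$$
\end{lem}
\begin{proof}
Put $x=X(m,t)$ and let $y$ tend to $x$ from the left and from the right in \eqref{aex}. As $A(\cdot,t)$ is continuous, we find $(n,-A(n,t))\in\partial\Phi(x,t)$ for $n=M(x-,t)$ and for $n=M(x,t)$. By \eqref{affine}, $(m,-A(m,t))$ is a convex combination of these two vectors.
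\end{proof}

\section{Lagrangian coordinate}\label{sec:lagrangian}
The subgradient inequality shows both that the quantiles move with the gas and that the momentum to the left of a quantile cannot increase.

\begin{prop}\label{flow}
\begin{enumerate}[(i)]
\item For each $m\in(0,1)$, the function $A(m,\cdot)$ is nonincreasing on $\calT$.
\item For each $t\ge0$, we have $X(t)=X_0+\int_0^tV(s)\,ds$ almost everywhere in $(0,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Set $G(m,t)=mX(m,t)-\Phi(X(m,t),t)$. For $s,t\in\calT$ and $m,n\in(0,1)$, Lemma \ref{subgradient} gives
$$
\Phi(X(n,s),s)\ge\Phi(X(m,t),t)+m\big(X(n,s)-X(m,t)\big)-(s-t)A(m,t),
$$
which is the same as
$$
G(n,s)-G(m,t)\le(n-m)X(n,s)+(s-t)A(m,t).
$$
Take $n=m$ and use this inequality for both orders of $s$ and $t$. Then take $s=t$ and use it for both orders of $m$ and $n$. The results are
\begin{align}
(t-s)A(m,t)&\le G(m,t)-G(m,s)\le(t-s)A(m,s),\label{intime}\\
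(n-m)X(m,t)&\le G(n,t)-G(m,t)\le(n-m)X(n,t).\label{inmass}
\end{align}
Part $(i)$ follows from \eqref{intime}.

2. Let $s<t$ belong to $\calT$ and $0<m<n<1$. Sum \eqref{intime} over a partition of $[s,t]$ with points in $\calT$, and sum \eqref{inmass} over a partition of $[m,n]$. The bounds obtained are lower and upper Riemann sums of monotone functions, so refining the partitions yields
$$
G(m,t)-G(m,s)=\int_s^tA(m,\tau)\,d\tau,\qquad G(n,t)-G(m,t)=\int_m^nX(r,t)\,dr.
$$
Computing $G(n,t)-G(m,t)-G(n,s)+G(m,s)$ with each of these formulas gives
$$
\int_m^n\big(X(r,t)-X(r,s)\big)\,dr=\int_m^n\!\!\int_s^tV(r,\tau)\,d\tau dr.
$$
Therefore $X(t)-X(s)=\int_s^tV(\tau)\,d\tau$ almost everywhere. Since $\calT$ is dense, the continuity of $X$ in time noted in Section \ref{sec:quantiles} extends this to all $0\le s<t$.
\end{proof}

We can now rewrite the conservation of momentum.

\begin{lem}\label{identity}
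If $g\in C^1_b(\R)$, then for almost every $t>0$
\begin{equation}\label{gidentity}
\ip{g(X(t))}{V(t)-V_0}=\int_0^t\ip{g'(X(s))V(s)}{V(s)-V_0}\,ds.
\end{equation}
\end{lem}
\begin{proof}
For almost every $m$, the path $t\mapsto X_0(m)+\int_0^tV(m,s)\,ds$ is locally absolutely continuous. So the chain rule and Proposition \ref{flow} give $g(X(t))=g(X_0)+\int_0^tg'(X)V\,ds$ almost everywhere, and thus
$$
\ip{g(X(t))}{V_0}=\ip{g(X_0)}{V_0}+\int_0^t\ip{g'(X)V}{V_0}\,ds.
$$
Subtract this from \eqref{gmomentum}, which states that
$$
\ip{g(X(t))}{V(t)}=\ip{g(X_0)}{V_0}+\int_0^t\ip{g'(X)V}{V}\,ds.\qedhere
$$
\end{proof}

The energy bound makes the velocity strongly continuous at the initial time.

\begin{lem}\label{initial}
$\displaystyle\esslim_{t\to0^+}\|V(t)-V_0\|=0$.
\end{lem}
\begin{proof}
Fix $g\in C^1_b(\R)$ and let $L=\sup|g'|$. For almost every $t$, we have $\|V(t)\|\le\|V_0\|$ and so
\begin{align*}
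\tfrac12\|V(t)-V_0\|^2&\le\ip{V_0}{V_0-V(t)}\\
&=\ip{V_0-g(X_0)}{V_0-V(t)}+\ip{g(X_0)-g(X(t))}{V_0-V(t)}\\
&\qquad+\ip{g(X(t))}{V_0-V(t)}\\
&\le2\|V_0\|\,\|v_0-g\|_{L^2(\rho_0)}+2Lt\|V_0\|^2+2Lt\|V_0\|^2.
\end{align*}
Here we used $\|X(t)-X_0\|\le t\|V_0\|$ for the second term and \eqref{gidentity} for the third. Let $t\to0^+$ and recall that $C^1_b(\R)$ is dense in $L^2(\rho_0)$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
We now assume in addition that the entropy condition holds.

\begin{prop}\label{VI}
Suppose \eqref{entropy} holds for almost every $t>0$. Then for almost every $t>0$,
$$
\ip{X(t)-Z}{V(t)-V_0}\le0
$$
for all nondecreasing $Z$ with $X(t)-Z\in L^2(0,1)$.
\end{prop}
\begin{proof}
1. By Lemma \ref{initial}, there are times $s_j\in\calT$ with $s_j\to0$ and $V(s_j)\to V_0$ in $L^2(0,1)$. Proposition \ref{flow} $(i)$ then gives
$$
A(m,t)\le\lim_{j\to\infty}A(m,s_j)=A(m,0)\qquad(t\in\calT,\ 0<m<1).
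$$
Also, $A(1,t)=A(1,0)$ for almost every $t$ by \eqref{gidentity} with $g=1$. So Lemma \ref{cone} applies to $W=V(t)-V_0$ for almost every $t$.

2. Fix such a $t$ at which \eqref{gidentity} also holds for each of the functions
$$
g_k(x)=k\arctan(x/k),\qquad k\in\N.
$$
If $Z$ is nondecreasing, then $g_k(Z)$ is bounded and nondecreasing. Hence $\ip{g_k(Z)}{V(t)-V_0}\ge0$, and
$$
\ip{g_k(X(t))-g_k(Z)}{V(t)-V_0}\le\int_0^t\ip{g_k'(X)V}{V-V_0}\,ds.
$$
Note that $g_k(x)\to x$, $g_k'(x)\to1$, and $0<g_k'\le1$; in particular $|g_k(X(t))-g_k(Z)|\le|X(t)-Z|$. When $X(t)-Z\in L^2(0,1)$, dominated convergence therefore gives
\begin{equation}\label{key}
\ip{X(t)-Z}{V(t)-V_0}\le p(t):=\int_0^t\ip{V(s)}{V(s)-V_0}\,ds.
\end{equation}
The exceptional set of times does not depend on $Z$. It remains to show that $p\le0$.

3. The entropy condition \eqref{entropy} can be written as
$$
\big((x-tv(x,t))-(y-tv(y,t))\big)(x-y)\ge0\quad\text{for $\rho_t\otimes\rho_t$ almost every $(x,y)$}.
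$$
Substituting $x=X(m,t)$ and $y=X(n,t)$ shows that $Z=X(t)-tV(t)$ is nondecreasing; observe that $Z(m)=Z(n)$ when $x=y$. With this $Z$, inequality \eqref{key} becomes
$$
tp'(t)\le p(t)\quad\text{for almost every }t>0.
$$
As $p$ is Lipschitz, $p(t)/t$ is nonincreasing on $(0,\infty)$. On the other hand,
$$
\frac{|p(t)|}{t}\le\frac{\|V_0\|}{t}\int_0^t\|V(s)-V_0\|\,ds\to0\quad\text{as }t\to0^+
$$
by Lemma \ref{initial}. Thus $p\le0$.
\end{proof}

\begin{proof}[Proof of the Uniqueness Theorem]
Let $X,V$ and $\overline X,\overline V$ be associated with the two solutions. They share the initial values $X_0$ and $V_0$, so Proposition \ref{flow} gives
\begin{equation}\label{difference}
X(t)-\overline X(t)=\int_0^t\big(V(s)-\overline V(s)\big)\,ds.
\end{equation}
This is a Lipschitz curve in $L^2(0,1)$ which starts at $0$. Apply Proposition \ref{VI} to the first solution with $Z=\overline X(t)$ and to the second with $Z=X(t)$. For almost every $t$, we get
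$$
\frac{d}{dt}\,\frac12\|X-\overline X\|^2=\ip{X-\overline X}{V-V_0}+\ip{\overline X-X}{\overline V-V_0}\le0.
$$
Consequently $X(t)=\overline X(t)$ almost everywhere, and so $\rho_t=\overline\rho_t$, for every $t\ge0$. Differentiating \eqref{difference} now shows that
$$
\int_\R\big(v(x,t)-\overline v(x,t)\big)^2d\rho_t(x)=\|V(t)-\overline V(t)\|^2=0
$$
for almost every $t>0$.
\end{proof}

\end{document}
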